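\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Short Proofs of Two Duality Theorems for Generalized Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:V_n\rightarrow\mathbb{Z}_{p^k}$ be a generalized bent function, where
$p$ is an odd prime and $V_n$ is an $\mathbb{F}_p$-vector space of dimension
$n$. Wang and Fu proved that $f^{**}(x)=f(-x)$ whenever the dual $f^*$ is
generalized bent, and that $f$ cannot be self-dual when
$p\equiv 3\pmod 4$ and $n$ is odd. We give short elementary proofs of both
theorems for all $k\geq 1$. The first is the Walsh inversion formula read
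modulo $2$. The second follows by evaluating one double sum in two ways. The
proofs need no ideal decomposition, Gauss sums, integral bases or value
distributions. They also show that, when $p\equiv 3\pmod 4$ and $n$ is odd,
$f^*$ cannot be obtained from $f$ by an affine change of variables and the
addition of an affine function.
\end{abstract}

\section{Introduction}
In what follows, $p$ is an odd prime, $n$ and $k$ are positive integers, and
$V_n$ is an $\mathbb{F}_p$-vector space of dimension $n$ with an inner product
$\langle\cdot,\cdot\rangle$, that is, a nondegenerate symmetric bilinear form.
We put $\zeta=e^{2\pi\sqrt{-1}/p^k}$ and $\zeta_p=\zeta^{p^{k-1}}$.

Bent functions go back to Rothaus \cite{Rothaus} in the Boolean case and to
Kumar \emph{et al.} \cite{Kumar} in odd characteristic. We work with functions
$f:V_n\rightarrow\mathbb{Z}_{p^k}$, as in \cite{Mesnager}. The Walsh transform
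of such a function and its inversion formula are
\begin{equation}\label{walsh}
 W_f(a)=\sum_{x\in V_n}\zeta^{f(x)}\zeta_p^{-\langle a,x\rangle},
 \qquad
 p^n\zeta^{f(x)}=\sum_{a\in V_n}W_f(a)\zeta_p^{\langle a,x\rangle}.
\end{equation}
If $|W_f(a)|=p^{n/2}$ for every $a$, then $f$ is \emph{generalized bent}. Set
\[
 \gamma=\xi p^{n/2},\qquad
 \xi=\begin{cases}
 1 & \text{if } p\equiv 1 \pmod 4 \text{ or $n$ is even},\\
 \sqrt{-1} & \text{if } p\equiv 3 \pmod 4 \text{ and $n$ is odd}.
 \end{cases}
\]
By \cite{Mesnager}, the Walsh transform of any generalized bent function has
the form
\begin{equation}\label{dual}
 W_f(a)=\varepsilon_f(a)\,\gamma\,\zeta^{f^*(a)},\qquad a\in V_n,
\end{equation}
with $\varepsilon_f:V_n\rightarrow\{\pm1\}$ and
$f^*:V_n\rightarrow\mathbb{Z}_{p^k}$. Both functions are unique, because $-1$
is not a power of $\zeta$. Equation \eqref{dual} is the definition of the
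\emph{dual} $f^*$, and it is all that we take from the theory of bent
functions. One calls $f$ \emph{weakly regular} if $\varepsilon_f$ is constant,
and \emph{self-dual} if $f^*=f$. When $f^*$ is generalized bent, its dual is
written $f^{**}$.

For weakly regular $f$, the inversion formula shows at once that $f^*$ is
generalized bent and that $f^{**}(x)=f(-x)$. \c{C}e\c{s}melio\u{g}lu
\emph{et al.} \cite{CMP13} ruled out weakly regular self-dual bent functions
for $p\equiv3\pmod 4$ and odd $n$. The difficulty lies with nonconstant signs,
for which $f^*$ need not be bent at all \cite{CMP16}. For $k=1$, \"{O}zbudak
and Pelen \cite{OP} used value distributions to prove $f^{**}(x)=f(-x)$
whenever $f^*$ is bent. Wang and Fu \cite[Theorem 3]{WF} obtained this for
every $k$ by factoring ideals in $\mathbb{Z}[\zeta]$, with a separate Gauss sum
argument for odd $n$. They then compared $\varepsilon_f(0)$ with
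$\varepsilon_{f^*}(0)$ for even functions $f$, by counting level sets and using
an integral basis \cite[Proposition 1]{WF}. From this they deduced that no
self-dual generalized bent function exists for $p\equiv3\pmod4$ and odd $n$
\cite[Theorem 4]{WF}. These are the only earlier proofs known to us.

Here we prove these two theorems of Wang and Fu in full generality, each by a
single displayed calculation. The only arithmetic fact required is that
$\frac12$ is not an algebraic integer. Remarks \ref{rem1} and \ref{rem2} say
which ideas come from earlier work. The constructions and the decomposition
theorem in \cite{WF} do not depend on these two theorems, and we do not discuss
them.

Section II fixes notation for congruences and proves a small lemma.
Section III proves $f^{**}(x)=f(-x)$ (Theorem \ref{thm1}). Section IV proves
the nonexistence of self-dual functions (Theorem \ref{thm2}) and gives two
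further consequences of the argument. Section V concludes the paper.

\section{Preliminaries}
Let $R=\mathbb{Z}[\zeta]$. For $u,v\in R$, we write $u\equiv v\pmod 2$ if
$u-v\in 2R$. Every odd integer is congruent to $1$. Moreover
$1\not\equiv0\pmod 2$, since $R$ consists of algebraic integers and hence does
not contain $\frac12$.

\begin{lemma}\label{lem}
If $i,j\in\mathbb{Z}_{p^k}$ and $\zeta^i\equiv\zeta^j\pmod 2$, then $i=j$.
\end{lemma}
\begin{proof}
Put $\omega=\zeta^{i-j}$, so that $\omega\equiv 1\pmod 2$. If $\omega\neq1$,
then
\[
 0=1+\omega+\dots+\omega^{p^k-1}\equiv p^k\equiv 1\pmod 2,
\]
which is false.
\end{proof}

\section{The double dual of a generalized bent function}
In this section we remove the signs in \eqref{dual} by reducing modulo $2$.

\begin{theorem}\label{thm1}
If $f:V_n\rightarrow\mathbb{Z}_{p^k}$ and its dual $f^*$ are both generalized
bent, then $f^{**}(x)=f(-x)$ for all $x\in V_n$.
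\end{theorem}
\begin{proof}
We have $\gamma=\pm\zeta^{-f^*(0)}W_f(0)\in R$, and $\gamma^2=\pm p^n$ is an
odd integer. By \eqref{walsh}, and by \eqref{dual} for $f$ and for $f^*$,
\begin{align*}
 \zeta^{f(-x)}\equiv p^n\zeta^{f(-x)}
 &=\gamma\sum_{a\in V_n}\varepsilon_f(a)\zeta^{f^*(a)}
   \zeta_p^{-\langle a,x\rangle}\\
 &\equiv\gamma W_{f^*}(x)
 =\pm\gamma^2\zeta^{f^{**}(x)}
 \equiv\zeta^{f^{**}(x)}\pmod 2.
\end{align*}
Each of the three congruences only replaces odd integers by $1$.
Lemma \ref{lem} now gives $f^{**}(x)=f(-x)$.
\end{proof}

\begin{remark}\label{rem1}
The idea of playing the prime $2$ against $p$ is due to Wang and Fu. Their
Equation (11) in \cite{WF} expresses the fact that dropping the signs changes
the inversion sum by twice a partial sum. To exploit it, they determine the
prime ideal factorizations of $1\pm\zeta^j$ and use the ramification of $p$,
distinguishing cases by the sign and by the parity of $n$. In $R/2R$ the two
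signs coincide, and $\gamma$ enters the result only through $\gamma^2\equiv1$.
Thus there are no cases and nothing has to be factored.
\end{remark}

\section{Self-duality when $p\equiv3\pmod 4$ and $n$ is odd}
Instead of examining the sign at the origin, we add up all the signs. For a
generalized bent function $f$, let
\[
 \sigma(f)=\sum_{a\in V_n}\varepsilon_f(a).
\]
This is a sum of an odd number of terms $\pm1$, so $\sigma(f)\neq0$.

\begin{proposition}\label{prop}
If $f:V_n\rightarrow\mathbb{Z}_{p^k}$ and $f^*$ are both generalized bent, then
$\sigma(f^*)=\xi^2\sigma(f)$.
\end{proposition}
\begin{proof}
Interchanging the order of summation, we get
\begin{equation}\label{double}
 \gamma\,\sigma(f)
 =\sum_{a\in V_n}\zeta^{-f^*(a)}W_f(a)
 =\sum_{x\in V_n}\zeta^{f(x)}\,\overline{W_{f^*}(-x)}
 =\overline{\gamma}\,\sigma(f^*).
\end{equation}
Indeed, both middle expressions equal
$\sum_{a,x}\zeta^{f(x)-f^*(a)}\zeta_p^{-\langle a,x\rangle}$. The first
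equality is \eqref{dual}, and the last holds because
$W_{f^*}(-x)=\varepsilon_{f^*}(-x)\gamma\zeta^{f(x)}$ by Theorem \ref{thm1}.
Finally, $\gamma/\overline{\gamma}=\xi^2$.
\end{proof}

\begin{theorem}\label{thm2}
Let $p\equiv3\pmod4$ and let $n$ be odd. Then no generalized bent function
$f:V_n\rightarrow\mathbb{Z}_{p^k}$ is self-dual.
\end{theorem}
\begin{proof}
Here $\xi^2=-1$. If $f^*=f$, then Proposition \ref{prop} gives
$\sigma(f)=-\sigma(f)$, contrary to $\sigma(f)\neq 0$.
\end{proof}

\begin{remark}\label{rem2}
Equation \eqref{double} is an instance of Parseval's identity. For $f^*=f$, the
double sum is the analogue of the Rayleigh quotient used by Carlet
\emph{et al.} \cite{CDPS} for self-dual Boolean bent functions.
Proposition \ref{prop} says that $\varepsilon_{f^*}$ and $\xi^2\varepsilon_f$
take the value $1$ equally often. A special case appears in
\cite[Lemma 1(5)]{WWF}, where it is derived from work of Pelen. There $k=1$,
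$f$ satisfies a homogeneity condition, and one of the two level sets of
$\varepsilon_f$ is a nondegenerate subspace.
\end{remark}

This completes the proofs of the two theorems. We add two consequences of
Proposition \ref{prop}. The first is \cite[Proposition 1]{WF}, which is no
longer needed as an intermediate step.

\begin{corollary}\label{cor1}
If $f$ and $f^*$ are generalized bent and $f(-x)=f(x)$ for all $x\in V_n$, then
$\varepsilon_{f^*}(0)=\xi^2\varepsilon_f(0)$.
\end{corollary}
\begin{proof}
Since $f$ is an even function, so is $W_f$. By the uniqueness in \eqref{dual},
$\varepsilon_f$ and $f^*$ are even functions too. In
\[
 \sigma(f)-p^n\varepsilon_f(0)
 =\sum_{a\neq0}\bigl(\varepsilon_f(a)-\varepsilon_f(0)\bigr),
\]
every term is divisible by $2$, and the terms for $a$ and $-a$ agree. Hence
$\sigma(f)\equiv p^n\varepsilon_f(0)\pmod 4$, and the same holds for $f^*$.
Proposition \ref{prop} gives
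$\varepsilon_{f^*}(0)\equiv\xi^2\varepsilon_f(0)\pmod4$, and both sides are
$\pm1$.
\end{proof}

The second consequence strengthens Theorem \ref{thm2}.

\begin{corollary}\label{cor2}
Let $p\equiv3\pmod4$, let $n$ be odd, and let
$f:V_n\rightarrow\mathbb{Z}_{p^k}$ be generalized bent. Then $f^*$ is not of
the form
\[
 g(x)=f(Ax+b)+p^{k-1}\langle c,x\rangle+d
\]
with $A\in GL(V_n)$, $b,c\in V_n$ and $d\in\mathbb{Z}_{p^k}$.
\end{corollary}
\begin{proof}
Let $B$ be the adjoint of $A^{-1}$ and put $a'=B(a-c)$. The substitution
$y=Ax+b$ gives $W_g(a)=\zeta^d\zeta_p^{\langle a',b\rangle}W_f(a')$. So $g$ is
generalized bent and $\varepsilon_g(a)=\varepsilon_f(a')$. As $a\mapsto a'$ is
a bijection, $\sigma(g)=\sigma(f)$. If $g=f^*$, then Proposition \ref{prop}
gives $\sigma(g)=-\sigma(f)$ as well, contrary to $\sigma(f)\neq0$.
\end{proof}

\begin{example}
Take $p=3$, $n=k=1$, $\langle a,x\rangle=ax$ and $f(x)=x^2$. Then
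$W_f(a)=\sqrt{-3}\,\zeta^{-a^2}$, so $f^*=-f$, $\sigma(f)=3$ and
$\sigma(f^*)=-3$. Thus Corollary \ref{cor2} would fail if we also allowed the
values of $f$ to be multiplied by a unit.
\end{example}

\section{Conclusion}
We have reproved two theorems of Wang and Fu for all odd primes $p$ and all
$k\geq1$. The identity $f^{**}(x)=f(-x)$ holds because reduction modulo $2$
forgets signs but distinguishes roots of unity of odd order. Self-duality is
impossible for $p\equiv3\pmod4$ and odd $n$ because passing to a generalized
bent dual then negates the odd integer $\sigma(f)$. The same identity for
$\sigma$ recovers the relation between the signs at the origin and excludes
self-duality up to the affine transformations of Corollary \ref{cor2}.

\end{document}
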